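\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{hypo}[thm]{Property}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\title[A short proof of the nonlocal Harnack inequality]
{A short proof of the Harnack inequality for fully nonlinear integro-differential operators with regularly varying kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the Harnack inequality and H\"older estimate of Kim, Kim and Lee for fully nonlinear integro-differential operators with regularly varying kernels, with constants that stay bounded as the order tends to $2$. We touch a supersolution $u$ from below by Gaussians whose width is proportional to the distance to $\{u\le t\}$. One application of Vitali's lemma then bounds the measure of $\{u>t\}$ by that of $\{t<u\le Mt\}$. This replaces the nonlocal Aleksandrov--Bakelman--Pucci estimate, the construction of a barrier and the Calder\'on--Zygmund argument.
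\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Introduction}

This paper concerns nonlinear operators, such as $\inf_\beta\sup_\alpha\cL_{\alpha\beta}$, built from linear operators
\begin{equation}\label{eq-linear}
\cL u(x)=\int_{\R^n}\mu(u,x,y)K(y)\,dy,\qquad \mu(u,x,y):=u(x+y)+u(x-y)-2u(x).
\end{equation}
For $K(y)\asymp(2-\sigma)|y|^{-n-\sigma}$, Caffarelli and Silvestre \cite{CS} proved a Harnack inequality that is uniform as $\sigma\to2$, in parallel with the second-order theory of Krylov and Safonov \cite{KS,CC}. S.~Kim, Y.-C.~Kim and K.-A.~Lee \cite{KKL} extended it to regularly varying kernels. Wider classes were treated later by M.~Kim and K.-A.~Lee \cite{KL} and by Kitano \cite{Ki}. Shorter arguments are known when the constants may blow up as $\sigma\to2$; see \cite{BL}, and \cite{Si,KM} for continuity estimates.

The uniform proofs follow the scheme of \cite{CS}. An Aleksandrov--Bakelman--Pucci (ABP) estimate is obtained from the concave envelope and a decomposition into cubes. A barrier is built from $|x|^{-p}$. The two are combined into a measure estimate at one scale. A second covering argument, of Calder\'on--Zygmund type, turns this into the decay of super-level sets.

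We prove the decay directly. A Gaussian is a strict subsolution outside a fixed multiple of its width, so it can touch a supersolution from below only near its center. Its logarithm is a paraboloid, so two touching Gaussians are compared through a quadratic polynomial. We give each point of $\{u>t\}$ its own Gaussian, of width proportional to its distance to $\{u\le t\}$. The first fact produces a piece of $\{t<u\le Mt\}$ around each contact point. The second shows that these pieces account for a fixed fraction of $\{u>t\}$. The whole argument consists of Lemma~\ref{lem-gauss} and Proposition~\ref{prop-layer}, and the only covering result it uses is the elementary Vitali lemma.

Several ingredients come from earlier work. The Gaussian is Hopf's classical barrier, and it appears as a bump function in \cite{KM}. Sliding test functions, in place of the convex envelope, goes back to Cabr\'e \cite{Ca} and Savin \cite{Sa}; see also Imbert and Silvestre \cite{IS} and, for nonlocal equations, Schwab and Silvestre \cite{SS}. Those proofs keep the barrier and the passage from one scale to all scales as separate steps. Closest in spirit is Mooney's proof of the Krylov--Safonov theorem without localization \cite{Mo}, which has a parabolic version by Sen \cite{Se}. It also obtains decay in one step, but for contact sets of second-order equations and through the area formula. For nonlocal equations one has to work instead at a good scale around each contact point, an idea we take from \cite[Lemma 8.1]{CS}. Our deductions of the Harnack and H\"older estimates from the decay are the standard ones of \cite{CS,Si}, and we give them in full. What we believe to be new is the use of Gaussians of variable width to prove the decay.

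\subsection{Integro-differential operators}

Fix $0<\lambda\le\Lambda$ and $0<\sigma_0\le\sigma<2$. Given a measurable function $l:(0,\infty)\to(0,\infty)$, put
\[
k(y):=(2-\sigma)\frac{l(|y|)}{|y|^n}.
\]
The extremal operators of the class \eqref{eq-linear} with $\lambda k\le K\le\Lambda k$ are
\[
\cM^-u(x):=\int_{\R^n}\bigl\{\lambda\mu^+(u,x,y)-\Lambda\mu^-(u,x,y)\bigr\}k(y)\,dy,\qquad \cM^+u:=-\cM^-(-u),
\]
where $f^\pm:=\max(\pm f,0)$. We make one assumption on $l$.

\begin{hypo}\label{hypo-l}
Let $\delta:=\frac12\min(\sigma,2-\sigma)$. There is $a\ge1$ such that
\begin{equation}\label{eq-l}
\frac1a\Bigl(\frac sr\Bigr)^{\sigma-\delta}\le\frac{l(r)}{l(s)}\le a\Bigl(\frac sr\Bigr)^{\sigma+\delta}\qquad\text{for }0<r\le s.
\end{equation}
\end{hypo}

A constant is \emph{universal} if it depends only on $n,\lambda,\Lambda,\sigma_0$ and $a$. The letters $c$ and $C$ denote positive universal constants that may change from line to line. We write $B_R:=B_R(0)$.

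\subsection{Main results}

\begin{thm}[Harnack inequality]\label{thm-harnack}
Assume Property~\ref{hypo-l}, and let $R,C_0>0$. Let $u$ be bounded in $\R^n$ and continuous in $B_{2R}$, and suppose that, in the viscosity sense,
\begin{equation}\label{eq-main}
\cM^-u\le C_0\quad\text{and}\quad\cM^+u\ge-C_0\quad\text{in }B_{2R}.
\end{equation}
If $u\ge0$ in $\R^n$, then, with a universal constant $C$,
\[
\sup_{B_R}u\le C\Bigl(\inf_{B_R}u+\frac{C_0}{l(R)}\Bigr).
\]
\end{thm}

\begin{thm}[H\"older estimate]\label{thm-holder}
There are universal constants $\alpha\in(0,1)$ and $C$ such that every $u$ as in Theorem~\ref{thm-harnack}, of arbitrary sign, satisfies
\begin{equation}\label{eq-holder}
R^\alpha[u]_{C^\alpha(B_R)}\le C\Bigl(\|u\|_{L^\infty(\R^n)}+\frac{C_0}{l(R)}\Bigr).
\end{equation}
\end{thm}

\begin{remark}\label{rmk-KKL}
These statements contain \cite[Theorems 1.5 and 1.6]{KKL}. Properties 1.1(a) and 1.2 of that paper give \eqref{eq-l} on $(0,1]$ with a constant $a_0$ and on $[1,\infty)$ with a constant $a_\infty$. Hence Property~\ref{hypo-l} holds with $a=a_0a_\infty$. The estimates there are stated for $R<1$, with $L(\rho_0R)$ in place of $l(R)$, where $L(r):=\sigma\int_r^1l(s)\,ds/s$ and $\rho_0\in(0,1)$ is some uniform constant. By \eqref{eq-l},
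\[
L(R/2)\le\frac{a\sigma}{\sigma-\delta}\,l(R/2)\le8a^2\,l(R),
\]
so they follow with $\rho_0=1/2$. Property 1.1(b) of \cite{KKL}, which compares $L$ with $l$, is not needed.
\end{remark}

The other results in the introduction of \cite{KKL}, Theorems 1.8--1.10, follow in the same way from the next two corollaries.

\begin{cor}\label{cor-trunc}
Let $l:(0,\infty)\to[0,\infty)$ be measurable, with $l(1)=1$. Assume \eqref{eq-l} only for $0<r\le s\le1$, and assume $(2-\sigma)\int_1^\infty l(s)\,ds/s\le a_\infty$. Then Theorem~\ref{thm-holder} holds for $R<1$, with $C$ depending also on $a_\infty$.
\end{cor}

\begin{cor}\label{cor-uniform}
Let $l(r)=r^{-\sigma}l_0(r)^{2-\sigma}$, where $l_0$ is measurable, locally bounded away from $0$ and $\infty$, and slowly varying at zero and at infinity. Then Property~\ref{hypo-l} holds with $a$ depending only on $l_0$ and $\sigma_0$, so Theorems~\ref{thm-harnack} and~\ref{thm-holder} are uniform in $\sigma\in[\sigma_0,2)$. If the assumptions on $l_0$ are made only on $(0,1]$, then \eqref{eq-l} holds with such an $a$ for $0<r\le s\le1$.
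\end{cor}

Section~\ref{sec-visc} records two consequences of the definition of viscosity solutions. Section~\ref{sec-reg} proves the two theorems and Corollary~\ref{cor-trunc}. Section~\ref{sec-uniform} proves Corollary~\ref{cor-uniform}.

\section{Viscosity solutions}\label{sec-visc}

In this section $\Omega$ is an open set and $f$ is a constant.

\begin{definition}\label{def-visc}
Let $u$ be bounded and measurable in $\R^n$ and lower semicontinuous in $\Omega$. We write $\cM^-u\le f$ in $\Omega$ if the following holds. Whenever $U\Subset\Omega$ is a ball with center $x$, and $\varphi\in C^2(\overline U)$ satisfies $\varphi\le u$ in $U$ and $\varphi(x)=u(x)$, the function $v$ equal to $\varphi$ in $U$ and to $u$ outside $U$ satisfies $\cM^-v(x)\le f$. We write $\cM^+u\ge-f$ if $\cM^-(-u)\le f$.
\end{definition}

Requiring strict touching, as in \cite{CS,KKL}, gives the same notion: subtract $\eta|\cdot-x|^4$ from $\varphi$ and let $\eta\to0$. Shrinking $U$ can only increase $\cM^-v(x)$, so it suffices to test on small balls. Since $\cM^-$ is an infimum of linear operators,
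\begin{equation}\label{eq-add}
\cM^-v+\cM^-w\le\cM^-(v+w)\le\cM^-v+\cM^+w
\end{equation}
at any point near which the bounded functions $v$ and $w$ are $C^2$.

The first lemma is a variant of \cite[Lemma 3.3]{CS}.

\begin{lemma}\label{lem-touch}
Let $\cM^-u\le f$ in $\Omega$. If $\psi\in C^2(\R^n)$ is bounded, $\psi\le u$ in $\R^n$, and $\psi(x)=u(x)$ at some $x\in\Omega$, then
\[
\cM^-\psi(x)+2\lambda\int_{\R^n}(u-\psi)(x+y)\,k(y)\,dy\le f.
\]
\end{lemma}

\begin{proof}
Test with $\psi$ on $U=B_\eta(x)$. Then $v=\psi+(u-\psi)\chi_{\R^n\setminus U}$, and \eqref{eq-add} gives the inequality with the integral restricted to $|y|\ge\eta$. Let $\eta\to0$ and use monotone convergence.
\end{proof}

\begin{lemma}\label{lem-plus}
If $\cM^-w\le f$ and $w\ge0$ in $\Omega$, then
\[
\cM^-w^+\le f+2\Lambda\sup_{x\in\Omega}\int_{\R^n}w^-(y)\,k(y-x)\,dy\qquad\text{in }\Omega.
\]
\end{lemma}

\begin{proof}
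The functions $w^+$ and $w$ have the same test functions in $\Omega$, and the corresponding functions $v$ differ by $w^-$. Apply the second inequality in \eqref{eq-add}.
\end{proof}

\section{Regularity estimates for operators with regularly varying kernels}\label{sec-reg}

We assume Property~\ref{hypo-l} and put $\gamma:=\sigma_0/2$. The problem is invariant under scaling: replacing $u$ by $u(x_0+R\,\cdot)$ replaces $l$ by $l(R\,\cdot)/l(R)$ and $C_0$ by $C_0/l(R)$, and leaves $a$ unchanged. We need the following facts about the kernel.

\begin{lemma}\label{lem-kernel}
Let $0<r\le s$ and $0\le\alpha\le\gamma/2$.
\begin{enumerate}[(a)]
\item $l(s)\le a(r/s)^\gamma\,l(r)$, and $k(y)\le Ck(y')$ whenever $0<|y'|\le3|y|$.
\item $\displaystyle c\,r^2l(r)\le\int_{B_r}|y|^2k(y)\,dy=|\partial B_1|(2-\sigma)\int_0^r\rho\,l(\rho)\,d\rho\le Cr^2l(r)$.
\item $\displaystyle\int_{\R^n\setminus B_r}|y|^\alpha k(y)\,dy\le Cr^\alpha l(r)$.
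\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{eq-l}, since $\gamma\le\sigma-\delta$ and $\sigma+\delta\le2$. Integrating its first inequality gives (c). By \eqref{eq-l}, the integral $\int_0^r\rho\,l(\rho)\,d\rho$ lies between $a^{-1}r^2l(r)/(2-\sigma+\delta)$ and $a\,r^2l(r)/(2-\sigma-\delta)$. As $\delta\le(2-\sigma)/2$, this gives (b).
\end{proof}

\subsection{Touching by Gaussians}

\begin{lemma}\label{lem-gauss}
There is a universal constant $A\ge1$ with the following property. Let $r,t>0$, let $z,x_0\in\R^n$, and put $D:=|x_0-z|$. Suppose that
\[
u\ge0\ \text{ in }\R^n,\qquad u(x_0)\le t,\qquad\cM^-u\le t\,l(r)\ \text{ in }B_{D+r}(z).
\]
Then there is a Gaussian $\psi(y)=he^{-|y-z|^2/r^2}$, with $0<h\le2te^{D^2/r^2}$, such that $\psi\le u+t$ in $\R^n$, with equality at some point $x\in B_{D+r}(z)$. Moreover:
\begin{enumerate}[(a)]
\item $|x-z|\le Ar$;
\item $\displaystyle\int_{\R^n}(u+t-\psi)(x+y)\,k(y)\,dy\le Ch\,l(r)$;
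\item the function $g:=\log\bigl((u+t)/\psi\bigr)\ge0$ satisfies, for some $\rho\in(0,r)$,
\[
\int_{B_\rho(x)}g\le C\,\frac{\rho^{n+2}}{r^2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The function $(u(y)+t)e^{|y-z|^2/r^2}$ is at most $2te^{D^2/r^2}$ at $x_0$. It exceeds this value outside the set $\{|y-z|^2\le D^2+r^2\log2\}$, which is a compact subset of $B_{D+r}(z)$. So it attains its minimum $h$ over $\R^n$ at a point $x$ of that set. This defines $\psi$ and $x$.

Put $\xi:=(x-z)/r$. Since $\cosh\tau\ge1+\tau^2/2$, and $1-e^{-\tau}\le\min(1,\tau)$ for $\tau\ge0$,
\[
\frac{\mu(\psi,x,y)}{2\psi(x)}=e^{-|y|^2/r^2}\cosh\frac{2\xi\cdot y}{r}-1
\ge2e^{-|y|^2/r^2}\frac{(\xi\cdot y)^2}{r^2}-\min\Bigl(1,\frac{|y|^2}{r^2}\Bigr).
\]
As $k$ is radial, Lemma~\ref{lem-kernel}(b),(c) give $\cM^-\psi(x)\ge(c|\xi|^2-C)\psi(x)l(r)$. We apply Lemma~\ref{lem-touch} to $u+t$ and use $t\le\psi(x)$ to get
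\[
c|\xi|^2\psi(x)l(r)+2\lambda\int_{\R^n}(u+t-\psi)(x+y)\,k(y)\,dy\le C\psi(x)l(r).
\]
Both terms on the left are nonnegative, so (a) and (b) follow.

By (a), $\psi\ge e^{-(A+1)^2}h$ in $B_r(x)$. Since $g\le(u+t-\psi)/\psi$, part (b) gives $\int_{B_r}g(x+y)k(y)\,dy\le Cl(r)$. Also $(2-\sigma)\int_{|y|}^rl(\rho)\rho^{-n-1}d\rho\le a\,k(y)$ by Lemma~\ref{lem-kernel}(a). Hence, by Fubini's theorem,
\[
\int_0^r\Bigl(\frac1{\rho^{n+2}}\int_{B_\rho(x)}g\Bigr)(2-\sigma)\rho\,l(\rho)\,d\rho\le a\int_{B_r}g(x+y)k(y)\,dy\le Cl(r).
\]
The weight $(2-\sigma)\rho\,l(\rho)$ has integral at least $c\,r^2l(r)$ over $(0,r)$, by Lemma~\ref{lem-kernel}(b). So the expression in large parentheses is at most $C/r^2$ for some $\rho$, which is (c).
\end{proof}

The case $z=x_0$ bounds the tail of $u$.

\begin{cor}\label{cor-tail}
Let $s,t>0$. If $u\ge0$ in $\R^n$, $u(x_0)\le t$ and $\cM^-u\le t\,l(s)$ in $B_s(x_0)$, then
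\[
\int_{\R^n\setminus B_{2s}(x_0)}u(y)\,k(y-x')\,dy\le Ct\,l(s)\qquad\text{for all }x'\in B_s(x_0).
\]
\end{cor}

\begin{proof}
Apply Lemma~\ref{lem-gauss} with $z=x_0$ and $r=s$. Then $x\in B_s(x_0)$ and $h\le2t$, so $u\le(u+t-\psi)+t$. For $y\notin B_{2s}(x_0)$ we have $s\le|y-x|\le3|y-x'|$, and hence $k(y-x')\le Ck(y-x)$. Now use Lemma~\ref{lem-gauss}(b) and Lemma~\ref{lem-kernel}(c).
\end{proof}

\subsection{Power decay of super-level sets}

The next proposition is the main step.

\begin{prop}\label{prop-layer}
Let $l(1)=1$ and $t>0$. If $u\ge0$ in $\R^n$, $u(0)\le t$ and $\cM^-u\le t/a$ in $B_3$, then
\[
|\{u>t\}\cap B_1|\le C\,|\{t<u\le Mt\}\cap B_1|,
\]
where $C,M>1$ are universal.
\end{prop}

\begin{proof}
Let $E:=\{u>t\}\cap B_1$ and $F:=\{u\le t\}\cap\overline B_1$. The set $F$ is compact and contains $0$. For $p\in E$ put
\[
d:=\dist(p,F)\in(0,1),\qquad z:=\Bigl(1-\frac d4\Bigr)p,\qquad r:=\frac d{16A}.
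\]
(The shift from $p$ to $z$ only serves to keep us inside $B_1$.) Let $x_0\in F$ be a point nearest to $p$. Then $D=|x_0-z|\le5d/4=20Ar$ and $B_{D+r}(z)\subset B_3$. Since $l(r)\ge1/a$, Lemma~\ref{lem-gauss} applies. For each $p$ we fix $\psi,h,x,g,\rho$ as in that lemma. Then $h\le Ct$ and, by (a),
\begin{equation}\label{eq-inside}
B_\rho(x)\subset B_{d/8}(z)\subset B_1\cap B_{d/2}(p)\subset E.
\end{equation}
By (c) and Chebyshev's inequality, $g\le C$ on at least half of $B_{\rho/10}(x)$. As $u\le he^g$, there is a universal $M>1$ such that
\begin{equation}\label{eq-half}
|B_{\rho/10}(x)|\le2\,|B_{\rho/10}(x)\cap E\cap\{u\le Mt\}|.
\end{equation}

Let $p'$ be another point of $E$, and mark the objects attached to it with primes. We claim that
\begin{equation}\label{eq-claim}
x'\in B_{\rho/2}(x)\quad\Longrightarrow\quad|p-p'|\le C\rho.
\end{equation}
Suppose that $x'\in B_{\rho/2}(x)$. By \eqref{eq-inside}, $x'$ lies in $B_{d/2}(p)\cap B_{d'/2}(p')$. Thus $|d-d'|\le|p-p'|\le(d+d')/2$, and so $d\le3d'$. The function $Q:=\log(\psi'/\psi)$ is a quadratic polynomial:
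\[
r^2Q(x'+y)=r^2Q(x')+2b\cdot y+\beta|y|^2,
\]
where
\[
\beta:=1-(d/d')^2\ge-8,\qquad b:=z'-z+\beta(x'-z').
\]
Since $\psi'\le u+t$ with equality at $x'$, we have $Q\le g$ and $Q(x')=g(x')\ge0$. Therefore
\[
2b\cdot y\le r^2g(x'+y)+8|y|^2.
\]
Integrate over the half ball $\{y\in B_{\rho/2}:b\cdot y>0\}$, on which $x'+y\in B_\rho(x)$. By (c) we obtain $|b|\rho^{n+1}\le C\rho^{n+2}$, that is, $|b|\le C\rho$. On the other hand,
\[
|z-z'|\ge|p-p'|-\frac{d\,|p-p'|+|d-d'|\,|p'|}4\ge\frac{|p-p'|}2,
\]
while (a) gives $|x'-z'|\le d'/16$, so that
\[
|\beta|\,|x'-z'|\le\frac{|d-d'|(d+d')}{(d')^2}\cdot\frac{d'}{16}\le\frac{|p-p'|}4.
\]
Hence $|p-p'|\le4|b|$, and \eqref{eq-claim} is proved.

By Vitali's lemma, a family of balls with bounded radii has a countable disjoint subfamily whose fivefold dilates cover the union of the family. So there are points $p_i\in E$, $i\ge1$, such that the balls $B_{\rho_i/10}(x_i)$ are disjoint and the balls $B_{\rho_i/2}(x_i)$ cover all the contact points $x'$. By \eqref{eq-claim}, the closed balls $\overline B_{C\rho_i}(p_i)$ cover $E$. With \eqref{eq-half} we conclude that
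\[
|E|\le C\sum_i|B_{\rho_i/10}(x_i)|\le C\,|E\cap\{u\le Mt\}|.\qedhere
\]
\end{proof}

\begin{thm}[Weak Harnack inequality]\label{thm-weak}
There is a universal $\epsilon>0$ with the following property. If $C_0>0$, $u\ge0$ in $\R^n$ and $\cM^-u\le C_0$ in $B_{3R}(x_0)$, then
\[
|\{u>t\}\cap B_R(x_0)|\le C|B_R|\Bigl(u(x_0)+\frac{C_0}{l(R)}\Bigr)^\epsilon t^{-\epsilon}\qquad\text{for all }t>0.
\]
\end{thm}

\begin{proof}
By scaling, assume $x_0=0$, $R=1$ and $l(1)=1$. Put $V(t):=|\{u>t\}\cap B_1|$ and $t_0:=u(0)+aC_0$. For $t\ge t_0$, Proposition~\ref{prop-layer} reads $V(t)\le C(V(t)-V(Mt))$. Thus $V(Mt)\le M^{-\epsilon}V(t)$, where $M^{-\epsilon}=1-1/C$. Iterating, we get $V(t)\le|B_1|(Mt_0/t)^\epsilon$ for $t\ge t_0$. For $t<t_0$ this bound is trivial.
\end{proof}

\subsection{Harnack inequality}

\begin{proof}[Proof of Theorem~\ref{thm-harnack}]
First let $l(1)=1$, and suppose that the inequalities \eqref{eq-main} hold in $B_3$. We show that
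\begin{equation}\label{eq-local}
\sup_{B_{1/2}}u\le C\,(u(0)+C_0).
\end{equation}
Dividing by $u(0)+aC_0$, we may assume that $u(0)\le1$ and $C_0\le1/a$. Let $q:=n/\epsilon$, and let $x_0$ maximize $(1-|x|)^qu(x)$ over $\overline B_1$. Put $d:=1-|x_0|$ and $m:=u(x_0)$. It suffices to prove $d^qm\le C$, so we may assume that $d>0$ and $m\ge1$.

Let $\theta\in(0,1/4)$ be a small number, and put $s:=\theta d$ and $r:=\theta s$. By the choice of $x_0$, the function
\[
w:=(1-2\theta)^{-q}m-u
\]
is nonnegative in $B_{2s}(x_0)$. Also $w^-\le u$ in $\R^n$ and $\cM^-w\le C_0$ in $B_3$. Since $C_0\le m\,l(s)$, Corollary~\ref{cor-tail} applies to $u$ with $t=m$. Lemma~\ref{lem-plus} then gives
\[
\cM^-w^+\le Cm\,l(s)\le C\theta^\gamma m\,l(r)\qquad\text{in }B_s(x_0)\supset B_{3r}(x_0).
\]
Where $u\le m/2$ we have $w^+>m/2$. So Theorem~\ref{thm-weak}, applied to $w^+$, yields
\[
|\{u\le m/2\}\cap B_r(x_0)|\le C|B_r|\bigl((1-2\theta)^{-q}-1+\theta^\gamma\bigr)^\epsilon,
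\]
with $C$ independent of $\theta$. Fix a universal $\theta$ for which the right side is at most $|B_r|/2$. Then Theorem~\ref{thm-weak}, applied to $u$, gives
\[
\tfrac12|B_r|\le|\{u>m/2\}\cap B_1|\le Cm^{-\epsilon}.
\]
As $r=\theta^2d$, this means that $d^qm\le C$, and \eqref{eq-local} follows.

In the setting of the theorem, let $x,x'\in B_R$ with $|x-x'|<R/6$. We rescale $B_R(x)\subset B_{2R}$ to $B_3$ and use $l(R)\le a\,l(R/3)$. Then \eqref{eq-local} gives $u(x')\le C(u(x)+C_0/l(R))$. Any two points of $B_R$ are joined by twelve such steps along a segment, which proves the theorem.
\end{proof}

\subsection{H\"older continuity}

\begin{proof}[Proof of Theorem~\ref{thm-holder}]
Given $x_0\in B_R$, rescale $B_R(x_0)$ to $B_1$ and divide $u$ by $2\|u\|_{L^\infty(\R^n)}+C_0/l(R)$. We may then assume that $l(1)=1$, that $\osc_{\R^n}u\le1$, and that the inequalities \eqref{eq-main} hold in $B_1$ with $C_0=1$. We shall find universal constants $\theta\in(0,1/14]$ and $\alpha\in(0,\gamma/2]$, with $\theta^\alpha\ge1/2$, such that
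\begin{equation}\label{eq-osc}
\osc_{B_{\theta^j}}u\le\theta^{j\alpha}\qquad\text{for all }j\in\mathbb Z.
\end{equation}
This gives $|u(y)-u(0)|\le2|y|^\alpha$ for all $y$, and hence \eqref{eq-holder}.

For $j\le0$, \eqref{eq-osc} is clear. Assume that it holds up to some $j\ge0$. Put $s:=\theta^j$, $r:=\theta s$ and $\omega:=\osc_{B_s}u\le s^\alpha$; we may assume $\omega>0$. The functions $u-\inf_{B_s}u$ and $\sup_{B_s}u-u$ add up to $\omega$. So one of them, which we call $w$, exceeds $\omega/3$ on at least half of $B_r$. We have $0\le w\le\omega$ in $B_s$. For $|y|\ge s$, the induction hypothesis gives $w^-(y)\le|u(y)-u(0)|\le2|y|^\alpha$. By Lemmas~\ref{lem-plus} and~\ref{lem-kernel}, and since $1=l(1)\le a\,s^\alpha l(s)$,
\[
\cM^-w^+\le1+Cs^\alpha l(s)\le Cs^\alpha l(s)\le C\theta^\gamma s^\alpha l(2r)\qquad\text{in }B_{s/2}.
\]
If $x\in B_r$, then $B_r\subset B_{2r}(x)$ and $B_{6r}(x)\subset B_{s/2}$. Theorem~\ref{thm-weak} with $t=\omega/3$ therefore gives $\omega\le C_1(w(x)+\theta^\gamma s^\alpha)$, where $C_1\ge1$ is universal and independent of $\theta$ and $\alpha$. Hence
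\[
\osc_{B_r}u\le\omega-\inf_{B_r}w\le\bigl(1-1/C_1+\theta^\gamma\bigr)s^\alpha.
\]
Choose $\theta$ so that $\theta^\gamma\le1/(2C_1)$, and then $\alpha$ so that $\theta^\alpha\ge1-1/(2C_1)$. This closes the induction.
\end{proof}

\subsection{Kernels with integrable tails}

\begin{proof}[Proof of Corollary~\ref{cor-trunc}]
As in \cite[Section 14]{CS}, we change the kernel at infinity. Let $\tilde l=l$ on $(0,1]$ and $\tilde l(r)=r^{-\sigma}$ for $r>1$. Then $\tilde l$ has Property~\ref{hypo-l} with the same $a$. Its kernel $\tilde k$ agrees with $k$ in $B_1$, and
\[
\|k-\tilde k\|_{L^1}\le|\partial B_1|\,(a_\infty+2/\sigma_0).
\]
Testing on balls of radius less than $1$, we see that $u$ satisfies \eqref{eq-main} for $\tilde l$, with $C_0$ increased by $4\Lambda\|k-\tilde k\|_{L^1}\|u\|_{L^\infty(\R^n)}$. Apply Theorem~\ref{thm-holder}, and note that $\tilde l(R)=l(R)\ge1/a$.
\end{proof}

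\section{Uniform estimates as $\sigma\to2-$}\label{sec-uniform}

A positive measurable function $\ell$ is slowly varying at infinity if $\ell(\kappa r)/\ell(r)\to1$ as $r\to\infty$, for every $\kappa>0$. It is slowly varying at zero if $\ell(1/\cdot)$ is slowly varying at infinity. We use Potter's theorem \cite[Theorem 1.5.6]{BGT}: if $\ell$ is slowly varying at infinity and locally bounded away from $0$ and $\infty$ on $[1,\infty)$, then for each $\eta>0$ there is $P\ge1$ such that
\[
\ell(s)/\ell(r)\le P\max(s/r,\,r/s)^\eta\qquad\text{for all }r,s\ge1.
\]

\begin{proof}[Proof of Corollary~\ref{cor-uniform}]
As in \cite[Section 4]{KKL}, apply Potter's theorem to $l_0(1/\cdot)$ and to $l_0$, here with $\eta=\sigma_0/4$. Let $P$ be the larger of the two constants. Since $(2-\sigma)\eta\le\delta$, we obtain \eqref{eq-l} with constant $P^2$ on $(0,1]$ and on $[1,\infty)$ respectively, and hence with $a=P^4$ on $(0,\infty)$. The last assertion uses only the first application.
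\end{proof}

\begin{thebibliography}{KKL}

\bibitem[BL]{BL} R.~F. Bass and D.~A. Levin, \emph{Harnack inequalities for jump processes}, Potential Anal. \textbf{17} (2002), 375--388.

\bibitem[BGT]{BGT} N.~H. Bingham, C.~M. Goldie and J.~L. Teugels, \emph{Regular Variation}, Cambridge University Press, 1987.

\bibitem[Ca]{Ca} X. Cabr\'e, \emph{Nondivergent elliptic equations on manifolds with nonnegative curvature}, Comm. Pure Appl. Math. \textbf{50} (1997), 623--665.

\bibitem[CC]{CC} L. Caffarelli and X. Cabr\'e, \emph{Fully Nonlinear Elliptic Equations}, Amer. Math. Soc. Colloq. Publ. 43, 1995.

\bibitem[CS]{CS} L. Caffarelli and L. Silvestre, \emph{Regularity theory for fully nonlinear integro-differential equations}, Comm. Pure Appl. Math. \textbf{62} (2009), 597--638.

\bibitem[IS]{IS} C. Imbert and L. Silvestre, \emph{Estimates on elliptic equations that hold only where the gradient is large}, J. Eur. Math. Soc. \textbf{18} (2016), 1321--1338.

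\bibitem[KM]{KM} M. Kassmann and A. Mimica, \emph{Intrinsic scaling properties for nonlocal operators}, arXiv:1412.7566.

\bibitem[KL]{KL} M. Kim and K.-A. Lee, \emph{Regularity for fully nonlinear integro-differential operators with kernels of variable orders}, arXiv:1805.07955.

\bibitem[KKL]{KKL} S. Kim, Y.-C. Kim and K.-A. Lee, \emph{Regularity for fully nonlinear integro-differential operators with regularly varying kernels}, arXiv:1405.4970. Statement numbers refer to the arXiv version.

\bibitem[Ki]{Ki} S. Kitano, \emph{Harnack inequalities and H\"older estimates for fully nonlinear integro-differential equations with weak scaling conditions}, arXiv:2207.02617.

\bibitem[KS]{KS} N.~V. Krylov and M.~V. Safonov, \emph{A certain property of solutions of parabolic equations with measurable coefficients}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{44} (1980), 161--175.

\bibitem[Mo]{Mo} C. Mooney, \emph{A proof of the Krylov--Safonov theorem without localization}, arXiv:1811.04914.

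\bibitem[Sa]{Sa} O. Savin, \emph{Small perturbation solutions for elliptic equations}, Comm. Partial Differential Equations \textbf{32} (2007), 557--578.

\bibitem[SS]{SS} R.~W. Schwab and L. Silvestre, \emph{Regularity for parabolic integro-differential equations with very irregular kernels}, Anal. PDE \textbf{9} (2016), 727--772.

\bibitem[Se]{Se} A. Sen, \emph{A global proof of the weak Harnack inequality for parabolic equations in non-divergence form}, arXiv:2606.05063.

\bibitem[Si]{Si} L. Silvestre, \emph{H\"older estimates for solutions of integro-differential equations like the fractional Laplace}, Indiana Univ. Math. J. \textbf{55} (2006), 1155--1174.

\end{thebibliography}

\end{document}
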